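\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremAp}{Theorem A$'$}

\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\tS}{\tilde{\mathfrak S}}
\newcommand{\Par}{\mathscr P}
\newcommand{\sS}{\mathsf S}
\newcommand{\sW}{\mathsf W}
\newcommand{\bj}{\mathbf j}
\newcommand{\bs}{\mathbf s}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
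\newcommand{\ev}{{\bar 0}}
\newcommand{\swr}{\wr_{\mathtt s}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Spin RoCK blocks over a DVR]{A short proof of the Morita equivalence for spin RoCK blocks over a discrete valuation ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleshchev and Livesey proved that a RoCK block with abelian defect groups of a double cover of a symmetric group, taken over a complete discrete valuation ring, is Morita superequivalent to a twisted wreath product. We give a much shorter proof. We show that the Chuang--Kessar truncation of the block is itself a twisted wreath product, whose base comes from the same truncation in weight one. The copies of the base are found modulo the radical by means of Jucys--Murphy elements, and are then lifted by a relative Wedderburn--Malcev theorem. One dimension count replaces the inductive character calculations of the original proof.
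\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an odd prime $p$ and a complete discrete valuation ring $\cO$ whose fraction field $\K$ has characteristic zero and whose residue field $\F$ is algebraically closed of characteristic $p$. When a double cover $\tS_n$ of the symmetric group $\Sy_n$ is under discussion, we assume that $\K$ contains a primitive root of unity of order $2\cdot n!$.

Brou\'e's conjecture predicts that a block with abelian defect groups is derived equivalent to its Brauer correspondent. Its proof for symmetric groups begins with the theorem of Chuang and Kessar \cite{CK} that certain blocks, now called RoCK blocks, are Morita equivalent to wreath products. The blocks of $\tS_n$ which do not come from $\Sy_n$ are those of the twisted group superalgebra $\cT_n$. This is a product of superalgebras $B^{\rho,d}$, where $\rho$ is a $\bar p$-core and $|\rho|+dp=n$. For $d>0$ these are blocks, with abelian defect groups exactly when $d<p$. We give a new proof of the main theorem of Kleshchev and Livesey's paper \cite{KL2}. The terms used in it are defined in \S\ref{SSSuper} and \S\ref{SSCores}.

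\begin{TheoremA}
If $0<d<p$ and $\rho$ is a $d$-Rouquier $\bar p$-core, then the superalgebras $B^{\rho,d}$ and $B^{\rho,0}\otimes(B^{\varnothing,1}\swr\cT_d)$ are Morita superequivalent.
\end{TheoremA}

We deduce it from a more precise statement. Let $b_k$ be the identity element of $B^{\rho,k}$, put $e=b_0b_1\cdots b_d$, and let $E$ be the supercentralizer of $B^{\rho,0}$ in $b_0B^{\rho,1}b_0$.

\begin{TheoremAp}
Under the same hypotheses, $e$ is a full idempotent of $B^{\rho,d}$, the superalgebra $E$ is Morita superequivalent to $B^{\varnothing,1}$, and
\[
eB^{\rho,d}e\cong B^{\rho,0}\otimes(E\swr\cT_d).
\]
\end{TheoremAp}

Theorem A was first proved over $\F$ in \cite{KL1}, by means of quiver Hecke superalgebras, and that approach was extended to arbitrary defect in \cite{K24}. The only proof over $\cO$ known to us is the one in \cite{KL2}. Du and Huang \cite{DH} start from it and descend the equivalence to $\Z_p$.

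The spin case is harder than that of \cite{CK} because $E$ is larger than $B^{\varnothing,1}$, so the group supplies only a part of $eB^{\rho,d}e$. In \cite{KL2} the equivalence is therefore defined as a Green correspondent of a wreath product of Heller translates. The size of this bimodule is then found by a long induction on $d$, which involves a second family of bimodules and congruences between characters.

We construct the missing part of $eB^{\rho,d}e$ directly. The homomorphism $\cT_p\to E$ is separable, and it is an isomorphism of bimodules up to projective summands. It follows that a homomorphism from $\cT_p$ to another algebra extends to $E$ as soon as it does so modulo the radical. We apply this to the algebra generated by the $k$th copy of $\cT_p$ and the corresponding Jucys--Murphy elements. The eigenvalues of these elements show that, modulo its radical, this algebra does not depend on $k$. This produces $d$ supercommuting images of $E$. An averaging argument adds $\cT_d$, and a comparison of ranks finishes the proof.

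Several ingredients have a history. The idempotent $e$, and the plan of proving split injectivity and then comparing ranks, come from \cite{CK}. Theorem A$'$ is a spin analogue of an isomorphism which Evseev \cite{Ev} proved for symmetric groups over a field, using KLR algebras. Lemma~\ref{LHook} is the spin form \cite[\S4.1]{KL1} of a lemma in \cite{CK}. The use of a Heller translate in weight one is taken from \cite{KL2}. Lemma~\ref{LLift}(ii) is a variant of the lifting theorem of K\"ulshammer, Okuyama and Watanabe \cite{KOW}. All of these are proved below in the form we need, and no result of \cite{KL1,KL2} is assumed. For Theorem A we quote, besides general block theory, the classical facts about spin characters and blocks, the Brauer trees in weight one, and the linear independence of formal characters for the affine Sergeev superalgebra.

Section~\ref{SPrelim} contains general lemmas, and Section~\ref{SCovers} the facts about $\cT_n$. Section~\ref{SRock} treats the combinatorics of RoCK blocks and Section~\ref{SOne} the case of weight one. Theorems A and A$'$ are proved in Section~\ref{SMain}. In the supplementary Section~\ref{SBimod} we check that our bimodule is the one in \cite{KL2}, and recover its vertex, source and character.

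\section{Preliminaries}\label{SPrelim}

A bar denotes reduction modulo the maximal ideal $\fp$ of $\cO$. By Hensel's lemma $\cO$ contains $\sqrt{-1}$ and $\sqrt2$. Apart from the algebra $\cH$ of \S\ref{SSJM}, all $\cO$-algebras and modules are finitely generated over $\cO$. We write $Y\mid Y'$ if $Y$ is isomorphic to a direct summand of $Y'$.

\subsection{Superalgebras}\label{SSSuper}
Homomorphisms of superalgebras and supermodules are even. The symbol $\otimes$ denotes the tensor product of superalgebras and $\boxtimes$ the outer tensor product of bisupermodules. As $2$ is invertible, the radical $J(C)$ of a superalgebra $C$ is graded. For the same reason projective covers and Heller translates $\Omega$ of (bi)supermodules can be taken graded, and projectivity can be tested after forgetting the grading.

A \emph{Morita superequivalence} is a Morita equivalence given by bisupermodules and even isomorphisms. A bisupermodule which induces a Morita equivalence induces a superequivalence, because its dual and the evaluation maps are graded. For example, $C$ is superequivalent to $fCf$ if $f$ is an even idempotent which is \emph{full}, that is, $CfC=C$.

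Let $\cC_m$ be the Clifford superalgebra of rank $m$. Let $R$ be a matrix superalgebra $M_{a|b}(\cO)$, or $Q_a(\cO)=M_a(\cO)\otimes\cC_1$. Then $R$ has supercentre $\cO$, and every $R$-bisupermodule $Y$ equals $R\otimes Y^R$, where $Y^R$ consists of the elements supercommuting with $R$.

The superalgebra $\cT_n$ has odd generators $t_1,\dots,t_{n-1}$ and relations
\[
t_a^2=1,\qquad (t_at_{a+1})^3=1,\qquad t_at_b=-t_bt_a\quad(|a-b|>1).
\]
It has a basis $\{t_w\mid w\in\Sy_n\}$, and we identify $\tS_n$ with $\{\pm t_w\}$. For a superalgebra $C$ and $c\in C$, let $c_k\in C^{\otimes d}$ be the copy of $c$ in the $k$th factor. The \emph{twisted wreath superproduct} is
\[
C\swr\cT_d=\bigoplus_{w\in\Sy_d}C^{\otimes d}t_w,\qquad t_wc_kt_w^{-1}=(-1)^{|w||c|}c_{w(k)}.
\]
The substitution $c_k\mapsto(-1)^{k|c|}c_k$ turns this into the presentation in \cite{KL2}. For a $(C,C')$-bisupermodule $V$, the same rule makes $V\swr\cT_d=\bigoplus_wV^{\boxtimes d}t_w$ a $(C\swr\cT_d,C'\swr\cT_d)$-bisupermodule.

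\begin{Lemma}\label{LWreath}
If $V$ induces a Morita superequivalence, then so does $V\swr\cT_d$.
\end{Lemma}

\begin{proof}
The superalgebra $\mathbf C$ of the Morita context has full even idempotents $f,f'$ with $C=f\mathbf Cf$, $C'=f'\mathbf Cf'$ and $V=f\mathbf Cf'$. The idempotents $f^{\otimes d}$ and $f'^{\otimes d}$ are full in $\mathbf C\swr\cT_d$ and commute with $\cT_d$.
\end{proof}

\subsection{Separable homomorphisms}
An algebra homomorphism $S\to E$ is \emph{separable} if there is an element $s=\sum_jx_j\otimes y_j\in E\otimes_SE$ with $\sum_jx_jy_j=1$ and $xs=sx$ for all $x\in E$. For superalgebras we always replace $s$ by its even part. In this situation an $E$-bimodule which is projective as an $S$-bimodule is projective.

Let $D$ be a finite $p$-group and $Y$ an $\cO D$-module. For $x,y\in Y^D$ we write
\[
x\equiv y\quad\text{if}\quad x-y\in\fp Y^D+\sum_{Q<D}\Tr_Q^D(Y^Q).
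\]
This relation is preserved by $\cO D$-homomorphisms. On bimodules, $D$ acts by conjugation. In a group algebra, $x\equiv y$ means that $x$ and $y$ have the same image under the Brauer homomorphism $\Br_D$. The next lemma is standard in Puig's theory of source algebras.

\begin{Lemma}\label{LPuig}
Let $A=\cO Gb$ be a block with defect group $D$, and let $e\in A^D$ be an idempotent with $e\equiv b$. Then $e$ is full in $A$ and $\cO D\to eAe$ is separable.
\end{Lemma}

\begin{proof}
Write $b=\Tr_D^G(x)$ with $x\in A^D$. The element $\Tr_D^G(x(b-e))$ lies in $\fp Z(A)+\sum_{Q<D}\Tr_Q^G(A^Q)$, a proper ideal of the local ring $Z(A)$. Hence $\Tr_D^G(xe)$ is a unit of $Z(A)$, and after changing $x$ we have $b=\Tr_D^G(xe)$. So $e$ is full, and we can take $s=\sum_{g\in G/D}egxe\otimes eg^{-1}e$.
\end{proof}

Call a homomorphism $\iota:S\to E$ of $\cO$-free superalgebras a \emph{stable isomorphism} if there are projective $S$-bisupermodules $P,P'$ and an isomorphism of bisupermodules
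\begin{equation}\label{EStable}
S\oplus P\cong E\oplus P'
\end{equation}
whose component $S\to E$ is $\iota$.

\begin{Lemma}\label{LLift}
Let $\iota:S\to E$ be a separable stable isomorphism.
\begin{enumerate}
\item[(i)] The kernel $\cK$ of the multiplication $E\otimes_SE\to E$ is projective as an $S$-bimodule and as an $E$-bimodule. Hence ${}_EE_S$ and ${}_SE_E$ induce a stable equivalence of Morita type.
\item[(ii)] Let $S\to H$ be a homomorphism of superalgebras. Every homomorphism $E\to H/J(H)$ compatible with the maps from $S$ lifts to a homomorphism $E\to H$ compatible with the maps from $S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) By \eqref{EStable}, $E$ is projective over $S$ on either side. Applying $E\otimes_S-$ to \eqref{EStable} gives
$E\oplus(E\otimes_SP)\cong E\oplus\cK\oplus(E\otimes_SP')$.
By Krull--Schmidt, $\cK$ is a projective $S$-bimodule. The rest follows from separability.

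(ii) As $H$ is complete, it suffices to lift a compatible homomorphism $\alpha:E\to H/\mathfrak a$ to $H$ when $\mathfrak a$ is a graded ideal with $\mathfrak a^2=0$. Extend $\alpha$ by zero on $P'$. The resulting map $S\oplus P\to H/\mathfrak a$ lifts to $H$: on $S$ use the given homomorphism, and on $P$ use projectivity. So $\alpha$ lifts to a homomorphism of $S$-bisupermodules $\beta:E\to H$.

Now $c(x,y)=\beta(xy)-\beta(x)\beta(y)$ defines a homomorphism of $S$-bisupermodules $E\otimes_SE\to\mathfrak a$, and it is a Hochschild $2$-cocycle of $E$. Put $h(x)=\sum_jx_jc(y_j,x)$. This is again a homomorphism of $S$-bisupermodules. Multiply the cocycle identity for $(y_j,x,y)$ on the left by $x_j$ and sum over $j$. Since $xs=sx$, the result is
\[
c(x,y)=xh(y)-h(xy)+h(x)y.
\]
Thus $\beta+h$ is multiplicative. It sends $1$ to an idempotent congruent to $1$ modulo $\mathfrak a$, hence to $1$. Being $S$-linear, it is compatible with the maps from $S$.
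\end{proof}

\subsection{Brauer trees}\label{SSTrees}
Let $C$ be a Brauer tree algebra over $\F$ whose tree is a line with $p$ vertices and no exceptional vertex. Number the simple modules $\sS_0,\dots,\sS_{p-2}$ along the line, and call $\sS_0,\sS_{p-2}$ the \emph{end simples}. Green's walk $\sW_j=\Omega^j(\sS_0)$ has period $2(p-1)$ \cite{Gr}. Here $\sW_a$ has top $\sS_a$ and radical $\sS_{a-1}$, while $\sW_{-1-a}$ has top $\sS_a$ and radical $\sS_{a+1}$, where $0\le a\le p-2$ and $\sS_{-1}=\sS_{p-1}=0$. These modules form the boundary of the stable Auslander--Reiten quiver.

The algebra $C$ is stably equivalent to the algebra of the Frobenius group of order $p(p-1)$ \cite{GR}. Over the latter, the non-projective indecomposables are uniserial of length less than $p$ and are determined by their top and socle. The boundary consists of those of length $1$ or $p-1$, and stable maps from these detect the socle and the top. Hence a non-projective indecomposable $C$-module $Y$ is determined by the set
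\begin{equation}\label{ESet}
\{j\in\Z/(2p-2)\mid\underline{\Hom}(\sW_j,Y)\ne0\}.
\end{equation}

We also use \cite[Theorem 2.1]{Li}. Suppose that a bimodule without projective summands induces a stable equivalence of Morita type between indecomposable non-simple self-injective $\F$-algebras. Then it sends simple modules to non-projective indecomposables, and if these are all simple, it induces a Morita equivalence. The following consequence is known from Linckelmann's work on stable Picard groups.

\begin{Lemma}\label{LTree}
Let $C,C'$ be two algebras as above, and let a $(C',C)$-bimodule $U$ induce a stable equivalence $F$ of Morita type. There is $m\ge1$ such that $\Omega^mF(\sS_0)$ is an end simple. For any such $m$, the bimodule $\Omega^m(U)$ induces a Morita equivalence.
\end{Lemma}

\begin{proof}
The functor $F$ preserves the boundary and commutes with $\Omega$. So $m$ exists, and with a suitable numbering for $C'$ we have $\Omega^mF(\sW_j)\cong\sW'_j$ for all $j$. The set \eqref{ESet} for $\sS_a$ is $\{a,-1-a\}$, so $\Omega^mF(\sS_a)\cong\sS'_a$. Since $\Omega^m(U)$ has no projective summands, the quoted theorem applies.
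\end{proof}

\section{Double covers of symmetric groups}\label{SCovers}

For either double cover, with central involution $z$, the superalgebra $\cO\tS_n(1-z)/2$ is isomorphic to $\cT_n$. General references for this section are \cite{HH} and \cite[Part II]{K05}.

\subsection{Jucys--Murphy elements}\label{SSJM}
The group $\Sy_n$ acts on $\cT_n$ by the automorphisms $g\cdot x=(-1)^{|g||x|}t_gxt_g^{-1}$, which permute the basis up to sign. There are elements $[i,j]=\pm t_{(i,j)}$ with $[i,i+1]=t_i$ and $g\cdot[i,j]=[g(i),g(j)]$. In particular, $g$ fixes $t_h$ if $g$ and $h$ have disjoint supports. The \emph{Jucys--Murphy elements} are $m_j=\sum_{i<j}[i,j]$.

The next lemma is the spin version of Olshanski's centralizer theorem, with the usual proof. Compare \cite[Theorem 2.1.1]{K05} and \cite[Theorem 6.4]{VS}.

\begin{Lemma}\label{LOlsh}
For $r<n$, the supercentralizer of $\cT_r$ in $\cT_n$ is generated by the supercentre of $\cT_r$, the element $m_{r+1}$, and $t_{r+1},\dots,t_{n-1}$.
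\end{Lemma}

\begin{proof}
The supercentralizer is the algebra of $\Sy_r$-fixed points, and it contains the listed elements. Let the degree of $t_g$ be the number of letters $\le r$ moved by $g$. Let $x$ be a fixed point and let $t_g$ occur in $x$ with maximal degree. Then the centralizer of $g$ in $\Sy_r$ fixes $t_g$.

Write $g=g_1g_2$, where $g_1$ is the product of the cycles of $g$ that lie in $\{1,\dots,r\}$. The centralizer of $g_1$ in $\Sy_r$ is generated by elements supported outside the support of $g_1$ and elements supported inside it. The former fix $t_{g_1}$. The latter fix $t_g$ and $t_{g_2}$, hence also $t_{g_1}$. So the signed class sum $c$ of $t_{g_1}$ is a supercentral element of $\cT_r$ with coefficients $\pm1$.

In cycle notation, $g_2$ arises from a permutation $w$ of $\{r+1,\dots,n\}$ by inserting some number $a_j$ of letters $\le r$ before each $j>r$. The element
\[
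c\cdot\prod_{j>r}\Big(\sum_{i\le r}[i,j]\Big)^{a_j}\cdot t_w
\]
lies in the subalgebra generated by the listed elements, since the $j$th inner sum is $(r+1,j)\cdot m_{r+1}$. Its terms of top degree are those in which no letter $\le r$ is used twice. They are the $\pm t_{g'}$ with $g'$ an $\Sy_r$-conjugate of $g$, each taken once. Subtracting a multiple of this element from $x$ removes the whole class of $g$, and otherwise changes only terms of lower degree. The lemma follows by induction.
\end{proof}

Let $\cH$ be the \emph{spin affine Hecke superalgebra} of rank $p$ \cite{Wa}. It is generated by $\cT_p$ and odd, pairwise anticommuting elements $y_1,\dots,y_p$, subject to
\[
t_ay_a+y_{a+1}t_a=1,\qquad t_ay_b=-y_bt_a\quad(b\ne a,a+1).
\]
For each $u\ge0$ there is a homomorphism
\begin{equation}\label{EShift}
\cH\to\cT_{u+p},\qquad t_a\mapsto t_{u+a},\quad y_a\mapsto m_{u+a},
\end{equation}
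whose image supercommutes with $\cT_u$.

Consider finite dimensional $\bar\cH$-supermodules on which all eigenvalues of the $y_a^2$ have the form $c(c+1)/2$ with $c\in\Z$. The \emph{formal character} of such a supermodule records the dimensions of the simultaneous generalized eigenspaces of $y_1^2,\dots,y_p^2$.

\begin{Theorem}\label{TFormal}
The formal characters of the irreducible supermodules of this kind, taken up to isomorphism and parity change, are linearly independent.
\end{Theorem}

For the affine Sergeev superalgebra this is due to Brundan and Kleshchev; see \cite[Theorem 17.3.1]{K05}. That superalgebra is isomorphic to $\bar\cC_p\otimes\bar\cH$, with the squares of its polynomial generators corresponding to the $2y_a^2$. The formulas for this in \cite[Theorem 4.1]{Wa} need only that $\sqrt{-2}$ is a unit. The statement transfers to $\bar\cH$ because tensoring with $\bar\cC_p$ and then restricting multiplies all composition multiplicities by $2^p$.

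\subsection{Characters and blocks}
Let $\la$ be a strict partition of $n$ with $h(\la)$ parts. Call it even or odd according to the parity of $n-h(\la)$, and let $K'_\la$ be the number of standard shifted tableaux of shape $\la$. By Schur's theorem, $\K\cT_n$ is a product of split simple superalgebras indexed by these $\la$. The factor for $\la$ has dimension $2^{n-h(\la)}(K'_\la)^2$. It has the form $M_{a|b}(\K)$ if $\la$ is even and $Q_a(\K)$ if $\la$ is odd. Let $e_\la$ be its identity element.

For a standard shifted tableau $T$, let $e_T$ be the product of the $e_\mu$ over the shapes $\mu$ of the initial subtableaux of $T$. By the branching rule the $e_T$ are orthogonal idempotents with sum $1$, and for $T,T'$ of shape $\la$,
\begin{equation}\label{EGT}
\dim e_T\K\cT_ne_{T'}=2^{n-h(\la)},\qquad m_j^2e_T=\tfrac12c(c+1)e_T.
\end{equation}
Here $c$ is the content (column minus row) of the box of $T$ containing $j$; see \cite{Na,VS}.

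Let $\Par(\rho,k)$ be the set of strict partitions with $\bar p$-core $\rho$ and weight $k$, and put $b_{\rho,k}=\sum_{\la\in\Par(\rho,k)}e_\la$. The next theorem is contained in \cite[Theorem 1.1]{Hu}, \cite[Theorem A, Corollary 26]{Ca} and \cite[Proposition 3.16]{Ke}.

\begin{Theorem}\label{TBlocks}
Let $n=|\rho|+kp$. Then $b_{\rho,k}\in\cT_n$; put $B^{\rho,k}=\cT_nb_{\rho,k}$.
\begin{enumerate}
\item[(i)] $B^{\rho,0}$ has the form $M_{a|b}(\cO)$ if $\rho$ is even, and $Q_a(\cO)$ if $\rho$ is odd.
\item[(ii)] If $k>0$, then $B^{\rho,k}$ and $B^{\rho,k}_\ev$ are blocks of $\tS_n$ and of its even subgroup respectively. A Sylow $p$-subgroup $D$ of the subgroup supported on the last $kp$ letters is a defect group of both, and $\Br_D(b_{\rho,k})=\bar b_{\rho,0}$.
\end{enumerate}
\end{Theorem}

\section{RoCK blocks}\label{SRock}

\subsection{Rouquier cores}\label{SSCores}
Put $\ell=(p-1)/2$ and $I=\{0,\dots,\ell\}$. A $\bar p$-core $\rho$ is \emph{$d$-Rouquier} if its parts are the numbers $i+py$ with $1\le i\le\ell$ and $0\le y<r_i$, where
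\[
r_1\ge d,\qquad r_{i+1}\ge r_i+d-1\quad(1\le i<\ell).
\]
With $r_0=1$, the second inequality also holds for $i=0$. From now on we fix $0<d<p$ and such a $\rho$, and put $r=|\rho|$ and $n=r+dp$. Note that $\rho$ is also $1$-Rouquier.

The $\bar p$-quotient \cite{MY} is a bijection from $\Par(\rho,k)$ to the set of tuples of partitions $(\la^{(0)},\dots,\la^{(\ell)})$ of total size $k$ with $\la^{(0)}$ strict. For $k\le d$ we have $r_i\ge k$ whenever $i\ge1$. So the parts of $\la$ are
\begin{equation}\label{EParts}
p\la^{(0)}_a\quad(1\le a\le h(\la^{(0)})),\qquad i+p(\la^{(i)}_a+r_i-a)\quad(1\le i\le\ell,\ 1\le a\le r_i).
\end{equation}
In particular, $h(\la)=h(\rho)+h(\la^{(0)})$.

\begin{Lemma}\label{LHook}
Let $1\le k\le d$, $\mu\in\Par(\rho,k-1)$ and $\la\in\Par(\rho,k)$. Then $\mu\subset\la$ if and only if the quotient of $\la$ arises from that of $\mu$ by adding one box. If the box is added to $\mu^{(i)}$, then the shifted skew diagram $\la/\mu$ is a hook with $\ell+i+1$ boxes in its row and $\ell-i+1$ in its column. Its corner has content congruent to $\ell$ modulo $p$.
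\end{Lemma}

\begin{proof}
Call $x\ge0$ \emph{occupied} if $x=0$ or $x$ is a part of $\mu$. We claim:
\begin{equation}\label{ERow}
\text{if $0\le a<a'\le\ell$ and $a+py$ is occupied, then so is $a'+py$.}
\end{equation}
Otherwise \eqref{EParts} gives $|\mu^{(a)}|\ge y-r_a+1$ and $|\mu^{(a')}|\ge r_{a'}-y$. Then $\mu$ has weight at least $d$, which is false.

For $x\ge1$ let $N_\la(x)$ be the number of parts of $\la$ that are $\ge x$. Then $\mu\subset\la$ means $N_\mu\le N_\la$. Adding a box to a quotient replaces a part $u$, possibly $0$, by $u+p$. This adds to $N$ the indicator function of the interval $(u,u+p]$. The `if' statement follows. It also follows that $N_\la-N_\mu$ has sum $1$ over each residue class modulo $p$.

Suppose that $\mu\subset\la$. Then $N_\la-N_\mu$ is the indicator function of a system $\Sigma$ of representatives modulo $p$. Let $(u,v]$ be a maximal interval in $\Sigma$. Then $u$ is occupied, while $v$ is an unoccupied part of $\la$. Both have residues in $I$, so by \eqref{ERow} the interval contains a multiple of $p$. Hence there is only one such interval, $\Sigma=(u,u+p]$, and $\la$ arises from $\mu$ by replacing $u$ with $u+p$.

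Write $u=i+py$ with $i\in I$. As $u$ is occupied and $u+p$ is not, \eqref{ERow} shows that the parts of $\mu$ between them are exactly $u+1,\dots,u+\ell-i$. The rows of lengths $u+\ell-i,\dots,u$ end in the same column of the shifted diagram. The first of them has length $\ell+py$ and gains $\ell+i+1$ boxes. Each of the others gains one box.
\end{proof}

A \emph{chain} is a sequence $\gamma=(\mu^0\subset\dots\subset\mu^d)$ with $\mu^k\in\Par(\rho,k)$. Its \emph{type} is the sequence $\bj\in I^d$ for which the $k$th step adds a box to the component $j_k$. Every type occurs. If each $i$ appears $|\la^{(i)}|$ times in $\bj$, then the number of chains of type $\bj$ ending at $\la$ is
\[
K(\la)=K'_{\la^{(0)}}K_{\la^{(1)}}\cdots K_{\la^{(\ell)}},
\]
where $K_\nu$ is the number of standard tableaux of shape $\nu$.

\subsection{Special subalgebras}\label{SSNotation}
We use the notation
\[
G=\tS_n,\quad A=B^{\rho,d},\quad R=B^{\rho,0},\quad S=\cT_p,\quad B=B^{\varnothing,1},\quad b_k=b_{\rho,k}.
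\]
The even idempotents $b_k$ commute, and their product is $e=\sum_\gamma e_\gamma$, where $\gamma$ runs over the chains and $e_\gamma=\prod_ke_{\mu^k}$.

For $1\le k\le d$, the homomorphism \eqref{EShift} with $u=r+(k-1)p$ has image commuting with $e$ and with every $e_\gamma$. Multiplying by $e$ we obtain
\[
\psi_k:\cH\to eAe,\qquad H_k:=\psi_k(\cH).
\]
The subalgebras $eR,H_1,\dots,H_d$ supercommute in pairs.

Divide the last $dp$ letters into $d$ consecutive intervals of length $p$. Let $L\le G$ be the Young subgroup of type $(r,p^d)$, and let $N$ be generated by $L$ and the lifts of the order-preserving permutations of these intervals. The span of $L$ is $\cT_L=\cT_r\otimes S^{\otimes d}$.

Choose lifts $T_k$ of the swaps of the $k$th and $(k+1)$st intervals. They are odd, because $p$ is odd. Rescale them so that $T_k^2=1$. The scalar $(T_kT_{k+1})^3$ is then conjugate to its inverse, so after successive changes of sign it equals $1$. This gives a homomorphism $\cT_d\to\cT_n$, which we write as $g\mapsto T_g$ for $g\in\tS_d$. The formula for $g\cdot[i,j]$ now identifies the span of $N$ with
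\[
\cT_N=\cT_r\otimes(S\swr\cT_d).
\]

Fix a Sylow $p$-subgroup of $\tS_p$, let $D_k$ be its copy on the $k$th interval, and put $D=D_1\times\dots\times D_d$. This is a defect group of $A$, normalized by the $T_g$, and $C_G(D)=\tS_r\times D$. Theorem~\ref{TBlocks} gives $b_k\equiv b_0$ for all $k$. So by Lemma~\ref{LPuig},
\begin{equation}\label{EFull}
e\equiv b_0\not\equiv0,\qquad\text{and $e$ is full in $A$ and in $A_\ev$.}
\end{equation}

Let $\mathcal Z$ be the even part of the centralizer of $\cT_L$ in $\cT_n$. For $x\in\mathcal Z$, the element $\bar b_0\Br_D(x)$ lies in $Z(\bar R)_\ev\otimes\F D=\F D$. Applying the augmentation we obtain a homomorphism
\[
\omega:\mathcal Z\to\F,\qquad\omega(e)=1,
\]
which is invariant under conjugation by the $T_g$. Since $\F D$ is local, an idempotent $f\in\mathcal Z\cap eAe$ satisfies $f\equiv b_0$ if $\omega(f)=1$, and $f\equiv0$ if $\omega(f)=0$.

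\subsection{The rank of the truncation}
The hook in Lemma~\ref{LHook} has $\beta_i=\binom{p-1}{\ell-i}$ standard fillings. Put $\nu_0=2^{p-1}\beta_0^2$, and $\nu_i=2^p\beta_i^2$ for $i>0$.

\begin{Lemma}\label{LRank}
We have $\rank eAe=\rank R\cdot d!\,(\nu_0+\dots+\nu_\ell)^d$.
\end{Lemma}

\begin{proof}
Let $\la\in\Par(\rho,d)$ and $d_i=|\la^{(i)}|$. By Lemma~\ref{LHook}, $ee_\la$ is a sum of
$K'_\rho\binom{d}{d_0,\dots,d_\ell}K(\la)\prod_i\beta_i^{d_i}$ idempotents $e_T$. By \eqref{EGT} and \eqref{EParts},
\begin{equation}\label{EDim}
\dim ee_\la\K Ae=\rank R\cdot\binom{d}{d_0,\dots,d_\ell}^2\,2^{d_0-h(\la^{(0)})}K(\la)^2\prod_i\nu_i^{d_i}.
\end{equation}
For fixed $d_0,\dots,d_\ell$, the sum of $2^{d_0-h(\la^{(0)})}K(\la)^2$ over $\la$ is $\prod_id_i!$. Indeed, it is the product of the dimensions of $\K\cT_{d_0},\K\Sy_{d_1},\dots,\K\Sy_{d_\ell}$. Now apply the multinomial theorem.
\end{proof}

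\section{Weight one RoCK blocks}\label{SOne}

In this section $d=1$, so that $e=b_0b_1$ and $|D|=p$. By \S\ref{SSSuper} we have $eAe=R\otimes E$. By Lemmas~\ref{LOlsh} and~\ref{LRank},
\begin{equation}\label{EE}
E=H_1,\qquad\rank E=\nu_0+\dots+\nu_\ell.
\end{equation}
Write $\Par(\rho,1)=\{\rho^i\mid i\in I\}$, where the quotient of $\rho^i$ has its box in component $i$. The supercentre of $E$ is that of $eAe$, namely $Z(A)_\ev$. It is even, local and of rank $\ell+1$. Let $\iota:S\to E$ be the restriction of $\psi_1$.

\begin{Proposition}\label{PStable}
The homomorphism $\iota$ is a separable stable isomorphism. Any separability element $s$ satisfies $s\equiv1\otimes1$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{LPuig}, $eAe$ is separable over $\cO D$, hence over $R\otimes S$. An even separability element in
$eAe\otimes_{R\otimes S}eAe=R\boxtimes(E\otimes_SE)$ commutes with $R$, so it lies in $E\otimes_SE$. Thus $\iota$ is separable.

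Put $Y=(b_0\cT_nb_0)^R$, and let $\cT'$ be the span of $G\setminus L$. Then
\[
S\oplus(b_0\cT'b_0)^R=Y=E\oplus(b_0-e)Y,
\]
and the component $S\to E$ is $\iota$. The two other summands are summands of the $S$-bimodules $\cT'$ and $(b_0-e)\cT_n$. As $D$ is a Sylow $p$-subgroup of $\tS_p$, it suffices to show that these are projective over $D\times D$.

This group acts freely on $G\setminus L$, because $N_G(D)\le L$. So $\cT'$ is free. Next, the idempotent $b_0-e\equiv0$ lies in $\Tr_1^D(\cT_n)$ by Rosenberg's lemma. So $(b_0-e)\cT_n$ is relatively $(1\times D)$-projective by Higman's criterion. It is also projective over $1\times D$, hence it is projective.

Finally, $s-1\otimes1$ is a $D$-fixed element of $\cK$, which is projective by Lemma~\ref{LLift}(i). So it lies in $\Tr_1^D(\cK)$.
\end{proof}

We need the following case of M\"uller's theorem \cite[Theorem 4.4]{Mu}. The Brauer tree of $A$ if $\rho$ is even, and of $A_\ev$ if $\rho$ is odd, is a line with $p$ vertices and no exceptional vertex. The characters belonging to $\rho^i$ lie at distance $i$ from its middle. The same holds for $B$, with $(p-i,i)$ in place of $\rho^i$.

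\begin{Proposition}\label{POne}
For some $m\ge1$, the $(E,B)$-bisupermodule $V=\Omega^m(E1_B)$ induces a Morita superequivalence.
\end{Proposition}

\begin{proof}
If $\rho$ is even, then $R\otimes E$ is, as an ungraded algebra, a matrix algebra over $E$. If $\rho$ is odd, then $(R\otimes E)_\ev$ is a matrix algebra over $(\cC_1\otimes E)_\ev\cong E$. By \eqref{EFull} and M\"uller's theorem, both $\bar E$ and $\bar B$ are algebras as in \S\ref{SSTrees}.

All blocks of $S$ other than $B$ have defect zero. So by Lemma~\ref{LLift}(i), $E1_B$ induces a stable equivalence of Morita type between $B$ and $E$. Lemma~\ref{LTree} gives $m$ such that $\bar V$ induces a Morita equivalence. The left $E$-module $V$ is projective. By Nakayama's lemma it is a progenerator and $B^{\rm op}\to\End_E(V)$ is an isomorphism.
\end{proof}

\section{Main theorem}\label{SMain}

Now $d$ is again arbitrary, while $E$, $\iota$, $s$ and $V$ keep their meaning from Section~\ref{SOne}. Put
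\[
\La=R\otimes E^{\otimes d},\qquad W=R\otimes(E\swr\cT_d)=\bigoplus_{w\in\Sy_d}\La t_w.
\]
The map $\iota$ induces a homomorphism $\cT_N\to W$, which sends $\cT_L$ into $\La$ and $T_g$ to $g$.

\subsection{The base algebra}

\begin{Proposition}\label{PRadical}
The ideal $\psi_k^{-1}(J(H_k))$ of $\cH$ is independent of $k$ and of $d$.
\end{Proposition}

\begin{proof}
The algebra $H_k$ acts faithfully on $eA$. So each of its irreducible supermodules is, up to parity, a composition factor of $\overline{eA}$. The ideal in question is therefore the intersection of the annihilators of the composition factors of $\overline{eA}$, on which $\cH$ acts through $\psi_k$.

Decompose $e\K A=\bigoplus_\gamma e_\gamma\K A$. Let $\gamma$ have type $\bj$. By \eqref{EGT}, the formal character of the reduction of a lattice in $e_\gamma\K A$ is a positive multiple of the sum, over the standard fillings of the hook $\mu^k/\mu^{k-1}$, of the corresponding sequences $(c_a(c_a+1)/2)_a\in\F^p$. Here $c_a$ is the content of the box filled with $a$. By Lemma~\ref{LHook}, this sum depends only on $j_k$. By Theorem~\ref{TFormal}, so do the composition multiplicities, up to a common positive factor. Since $j_k$ takes every value in $I$, the set of composition factors of $\overline{eA}$ depends on neither $k$ nor $d$.
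\end{proof}

\begin{Corollary}\label{CPhi}
There is a homomorphism of superalgebras $\phi:\La\to eAe$ whose composite with $\cT_L\to\La$ is multiplication by $e$.
\end{Corollary}

\begin{proof}
By \eqref{EE} and Proposition~\ref{PRadical}, there are isomorphisms $E/J(E)\cong H_k/J(H_k)$ compatible with the maps from $\cH$, and so with those from $S$. By Proposition~\ref{PStable} and Lemma~\ref{LLift}(ii), they lift to homomorphisms $\phi_k:E\to H_k$ with $\phi_k\iota=\psi_k|_S$. The images supercommute with each other and with $eR$, so these maps combine to give $\phi$.
\end{proof}

\subsection{Permuting the factors}
The element
\[
\bs=1\otimes s^{\otimes d}\in R\boxtimes(E\otimes_SE)^{\boxtimes d}=\La\otimes_{\cT_L}\La
\]
is a separability element for $\cT_L\to\La$. Write $\bs=\sum_jx_j\otimes y_j$. Applying Proposition~\ref{PStable} to one factor at a time gives
\begin{equation}\label{ES}
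\bs\equiv1\otimes1.
\end{equation}

\begin{Proposition}\label{PTau}
There are an idempotent $f\in\mathcal Z\cap eAe$ with $f\equiv b_0$ and a homomorphism of superalgebras $\Phi:W\to fAf$ such that $\Phi(x)=f\phi(x)=\phi(x)f$ for $x\in\La$, and $\omega(T_g^{-1}\Phi(g))=1$ for $g\in\tS_d$.
\end{Proposition}

\begin{proof}
For $g\in\tS_d$, let $\Gamma_g$ be the set of $u\in eAe$ of parity $|g|$ such that
\[
u\phi(x)=\phi(gxg^{-1})u\qquad(x\in\La).
\]
For such $u$ we have $T_g^{-1}u\in\mathcal Z$, and we put $\omega_g(u)=\omega(T_g^{-1}u)$. If $u\in\Gamma_g$ and $v\in\Gamma_h$, then $uv\in\Gamma_{gh}$ and $\omega_{gh}(uv)=\omega_g(u)\omega_h(v)$.

The rule $x\otimes y\mapsto T_g^{-1}\phi(gxg^{-1})T_g\phi(y)$ defines a homomorphism of $\cT_L$-bimodules $\La\otimes_{\cT_L}\La\to\cT_n$. Hence
\[
u_g=\sum_j\phi(gx_jg^{-1})\,T_g\,\phi(y_j)
\]
is well defined. It lies in $\Gamma_g$ because $\bs$ commutes with $\La$. By \eqref{ES} and \eqref{EFull} we have $T_g^{-1}u_g\equiv T_g^{-1}eT_ge\equiv b_0$, so $\omega_g(u_g)=1$.

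Choose a primitive idempotent $f$ of the algebra $\Gamma_1$ with $\omega(f)=1$. Then $f\equiv b_0$, and $f\Gamma_1f$ is a local ring whose radical $J$ is the kernel of $\omega$. The pairs $(u,g)$ with $u\in f\Gamma_gf$ and $\omega_g(u)=1$ therefore form a group. It maps onto $\tS_d$, since it contains $(fu_gf,g)$, and the kernel is $f+J$.

This kernel has a complete filtration whose factors are the $\F$-spaces $J^a/J^{a+1}$, and $p$ does not divide $2\cdot d!$. So the extension splits, by the Schur--Zassenhaus argument. Let $g\mapsto(\tau_g,g)$ be a splitting. The element $\tau_{-1}$ lies in $-f+J$ and has square $f$, so it equals $-f$. Thus $g\mapsto\tau_g$ extends linearly to $\cT_d$, and $\Phi(xg)=\phi(x)\tau_g$ is the required homomorphism.
\end{proof}

\subsection{Main argument}

\begin{Theorem}\label{TMain}
We have $f=e$, and $\Phi:W\to eAe$ is an isomorphism.
\end{Theorem}

\begin{proof}
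By Lemma~\ref{LRank} and \eqref{EE}, $W$ and $eAe$ have the same rank. So it suffices to show that $\Phi:W\to eAe$ is split injective over $\cO$.

The supercentre of $\La$ is $Z(E)_\ev^{\otimes d}$. It is local, and $\Sy_d$ acts faithfully on it because $Z(E)_\ev$ has rank $\ell+1>1$. Hence the $\La$-bisupermodules $\La t_w$ have local endomorphism rings and are pairwise non-isomorphic.

Let $\theta:\cT_n\to\cT_L\to\La$ be the projection that kills $G\setminus L$, followed by the natural map. It is a homomorphism of $\cT_L$-bisupermodules. Its average
\[
\theta'(a)=\sum_{j,k}x_j\,\theta\big(\phi(y_j)\,a\,\phi(x_k)\big)\,y_k
\]
is a homomorphism of $\La$-bisupermodules $eAe\to\La$. In particular $\theta'(f)\in Z(\La)_\ev$. Using \eqref{ES} twice, we get
\[
\theta'(f)\equiv\theta(f)\equiv\theta(b_0)=1.
\]
The elements $\equiv0$ form an ideal of the local ring $Z(\La)_\ev$. It is proper, because $\phi(1)=e\not\equiv0$. So $\theta'(f)$ is a unit.

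Define a homomorphism of $\La$-bisupermodules
\[
\Theta:eAe\to W,\qquad\Theta(a)=\sum_{w\in\Sy_d}\theta'\big(a\,\Phi(t_w^{-1})\big)\,t_w.
\]
The diagonal entries of the endomorphism $\Theta\Phi$ of $\bigoplus_w\La t_w$ are multiplication by $\theta'(f)$, so they are invertible. The other entries are maps between non-isomorphic indecomposables, so they lie in the radical. Hence $\Theta\Phi$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorems A and A$'$]
Theorem A$'$ consists of \eqref{EFull}, Proposition~\ref{POne} and Theorem~\ref{TMain}. By Lemma~\ref{LWreath}, the bisupermodule
\begin{equation}\label{EX}
X=Ae\otimes_W\big(R\boxtimes(V\swr\cT_d)\big)
\end{equation}
then induces a Morita superequivalence between $R\otimes(B\swr\cT_d)$ and $A$. This is Theorem A.
\end{proof}

\section{Vertex, source and character of the bimodule}\label{SBimod}

This section is not needed for Theorem A. It recovers the further information about $X$ obtained in \cite{KL2}.

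Write $\xi_\la$ for the character of the irreducible supermodule labelled by $\la$, and $\xi_i=\xi_{(p-i,i)}$. Let $\eta_i$ be the corresponding character of $E$ for $\rho^i$. We use one consequence of Stembridge's rule \cite[Theorems 8.1, 8.3]{St}. Let $\mu\subset\la$ with $|\la|-|\mu|=p$. Then the character of $e_\mu e_\la\K\cT_{|\la|}$, as a module for the copy of $S$ on the last $p$ letters, is determined up to a scalar by the shape of the diagram $\la/\mu$. For a single row it is a multiple of $\xi_0$.

\begin{Lemma}\label{LLabels}
\begin{enumerate}
\item[(i)] One can take $m=\ell$ in Proposition~\ref{POne}, and $V\otimes_B\xi_i=\eta_i$ for all $i\in I$.
\item[(ii)] If $\gamma$ has type $\bj$, then the character $\chi$ of $e_\gamma\K A$, as a module for $E$ through $\phi_k$, is a multiple of $\eta_{j_k}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) By \eqref{EDim}, the two constituents of $\eta_\ell$ have degree $2^\ell$, as does $\xi_0$. The hook for $i=\ell$ is a row, so both restrict to $\xi_0$. Thus an end simple of $\bar E$ restricts to a module with composition factors $\sS_{\ell-1},\sS_\ell$. Restriction is inverse to the stable equivalence $F=\bar E\otimes_{\bar S}-$, so this module lies on the boundary and is $\sW_{\pm\ell}$. In either case $\Omega^\ell F(\sS_0)$ is an end simple, and Lemma~\ref{LTree} applies with $m=\ell$. The second statement holds because a Morita equivalence induces an isomorphism of Brauer trees.

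(ii) Choose a rational number $c$ such that $\zeta=\chi-c\eta_{j_k}$ has degree zero. The proof of Proposition~\ref{PRadical} and the construction of $\phi_k$ show that $\zeta$ has Brauer character zero. As $\cK$ is a projective bimodule, $\cK\otimes_E\zeta=0$, and so $\zeta=E\otimes_S\zeta$. By Stembridge's rule and Lemma~\ref{LHook}, $\zeta$ restricts to zero on $S$. Hence $\zeta=0$.
\end{proof}

Take $m=\ell$ in \eqref{EX}. Let $M=\Omega^\ell(B)$ be the Heller translate of the bisupermodule $B$, and put
\[
M_N=R\boxtimes(M\swr\cT_d),\qquad U=\Omega^\ell_{\cO D_1}(\cO)\boxtimes\dots\boxtimes\Omega^\ell_{\cO D_d}(\cO).
\]
We view $U$ as a module for the diagonal subgroup $\Delta D$. It is an indecomposable endopermutation module. Let $\xi_{\rho,\bj}$ be the character of the irreducible $\K\cT_L$-supermodule occurring in $\xi_\rho\boxtimes\xi_{j_1}\boxtimes\dots\boxtimes\xi_{j_d}$. Let $\eps_\la$ be $1$ if $\xi_\la$ is an irreducible character and $\sqrt2$ otherwise, and define $\eps_{\rho,\bj}$ likewise.

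\begin{Theorem}\label{TBimod}
\begin{enumerate}
\item[(i)] $X$ is an indecomposable summand of $\cT_n\otimes_{\cT_N}M_N$, with vertex $\Delta D$ and source $U$.
\item[(ii)] For $\la\in\Par(\rho,d)$, the restriction of $X^*\otimes_A\xi_\la$ to $L$ is
\[
2^{(|\la^{(0)}|-h(\la^{(0)}))/2}K(\la)\sum_\bj\frac{\eps_\la}{\eps_{\rho,\bj}}\,\xi_{\rho,\bj},
\]
where $\bj$ runs over the sequences in which each $i$ appears $|\la^{(i)}|$ times.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) The bimodule $X$ is indecomposable because $A$ is a block. It is not relatively $(Q\times N)$-projective for any $Q<D$, since otherwise $A\cong X\otimes_{\cT_N}X^*$ would be relatively $(Q\times G)$-projective.

By Schanuel's lemma $V\mid E\otimes_SM$. Hence $X\mid Ae\otimes_{\cT_N}M_N$, where $\cT_N$ acts on $Ae$ through $\Phi$. Put
\[
a=\frac1{2\,d!}\sum_{g\in\tS_d}\Phi(g)T_g^{-1},\qquad a'=\frac1{2\,d!}\sum_{g\in\tS_d}T_g\Phi(g^{-1}).
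\]
Right multiplication by $a$ and $a'$ gives homomorphisms $Ae\to\cT_n\to Ae$ of $(\cT_n,\cT_N)$-bisupermodules, and $\omega(aa')=1$. Fitting's lemma, applied to $aa'$, gives a decomposition $Ae=A(e-f')\oplus Af'$ with $A(e-f')\mid\cT_n$ and $\omega(f')=0$.

The algebra $b_0\cT_N$ is separable over $\cO D$, and $f'\equiv0$. So $Af'\otimes_{\cT_N}M_N$ is a summand of a sum of bimodules $\cT_n\otimes_{\cO Q}M_N$ with $Q<D$. By the first paragraph $X$ is not one of its summands. Therefore $X\mid\cT_n\otimes_{\cT_N}M_N$.

Finally, $M$ is a summand of the bisupermodule induced from $\Omega^\ell(\cO)$ on $\Delta D_1$, the bimodule $R$ is projective, and $p\nmid[N:L]$. Thus $X\mid\Ind_{\Delta D}^{G\times N}U$. By the first paragraph the vertex is all of $\Delta D$, and so $U$ is a source.

(ii) Let $Y$ afford $\xi_\la$, and let $\gamma$ be a chain of type $\bj$ ending at $\la$. By Lemma~\ref{LLabels}, the equivalence given by $R\boxtimes V^{\boxtimes d}$ matches the $\K\La$-supermodule $e_\gamma Y$ with a multiple of $\xi_{\rho,\bj}$. The multiplicity is the quotient of $\dim e_\gamma Y$ by the dimension of its irreducible constituent, namely
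\[
\frac{\eps_\la\,2^{(n-h(\la))/2}K'_\rho\prod_k\beta_{j_k}}{\eps_{\rho,\bj}\,\big(\rank R\cdot\prod_k\nu_{j_k}\big)^{1/2}}
=\frac{\eps_\la}{\eps_{\rho,\bj}}\,2^{(|\la^{(0)}|-h(\la^{(0)}))/2}.
\]
There are $K(\la)$ such chains of each type.
\end{proof}

In \cite{KL2} the equivalence is defined as the summand of $\cT_n\otimes_{\cT_N}M_N$ with vertex $\Delta D$. So it is our $X$, and part (ii) is the character formula carried through the induction in \cite[\S8]{KL2}. The splendid derived equivalences of \cite[Theorem B]{KL2} are deduced in \cite[\S9]{KL2} from the Morita equivalence and the vertex and source of its bimodule. That deduction applies unchanged, and we make no claim to simplify it.

\end{document}
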